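\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exemple}[theo]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathcal D}

\title{Parabolic PDEs with an irregular random drift in space:\\
existence at every regularity and sharp thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the heat equation on the line whose drift is the derivative of a
continuous process $\eta$, in the weak formulation of Russo and Trutnau. Weak
solutions are shown to exist, and to be dense among continuous fields, as soon as
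$\eta$ has infinite variation on every interval. We also characterize the
processes for which the probabilistic solution is a weak solution. For fractional
Brownian motion this happens if and only if $H>1/6$, and the solution is then
unique in the class of $\beta$-H\"older fluxes if and only if $\beta>1-H$.
\end{abstract}

\section{Introduction}

The subject of this paper is a parabolic equation in a random medium which does
not depend on time. Let $T>0$ and let $(\eta(x),x\in\R)$ be a continuous process.
The \emph{data} are random fields $u^0$ on $\R$ and $f$ on $[0,T]\times\R$ with
bounded continuous paths; they may depend on $\eta$. We study
\begin{equation}\label{spde}
\partial_tu=\tfrac12\,\partial^2_{xx}u+\dot\eta(x)\,\partial_xu+f,
\qquad u(0,\cdot)=u^0 .
\end{equation}
Russo and Trutnau \cite{RT} give a meaning to the product $\dot\eta\,\partial_xu$
through the symmetric integral
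\[
\int_\R Y\,d^\circ\eta=\lim_{\e\to0+}\int_\R Y\,D_\e\eta\,dx,
\qquad D_\e\eta(x)=\frac{\eta(x+\e)-\eta(x-\e)}{2\e},
\]
the limit being in probability. We call a continuous field $u$ on
$[0,T]\times\R$ \emph{admissible} if it belongs to $C^{0,1}(]0,T[\times\R)$ and
$\int_0^T\sup_{|x|\le R}|\partial_xu(s,x)|\,ds<\infty$ for every $R$. We then set
\[
A_u(t,x)=\int_0^t\partial_xu(s,x)\,ds,\qquad
G_u(t,x)=u(t,x)-u^0(x)-\int_0^tf(s,x)\,ds,
\]
and we call $Z_u=e^{2\eta}A_u$ the \emph{flux} of $u$.

\begin{defi}\label{weak}
An a.s.\ admissible random field $u$ is a \emph{weak solution} to \eqref{spde}
if, for each $t\in[0,T]$ and each smooth $\alpha$ with compact support, the
integral on the right below exists and
\begin{equation}\label{wf}
\int_\R\alpha\,G_u(t,\cdot)\,dx+\frac12\int_\R\alpha'A_u(t,\cdot)\,dx
=\int_\R\alpha\,A_u(t,\cdot)\,d^\circ\eta\qquad\text{a.s.}
\end{equation}
\end{defi}

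This is Definition 1.1 of \cite{RT}, with $f(t,x)=-\lambda(T-t,x)$. Our
integrability condition spells out the convergence of the time integral used
there.

The natural candidate is the \emph{probabilistic solution} $u^*$, obtained by
freezing $\eta$ and averaging the data along the diffusion with drift $\dot\eta$.
The main theorem of \cite{RT} (Theorem 9.3) states that $u^*$ is a weak solution
if $\eta$ is bounded and has strong zero cubic variation. For fractional Brownian
motion with Hurst index $H$, the second hypothesis means $H\ge1/3$, while the
first one never holds. Uniqueness of weak solutions is not addressed there. We
improve this theorem at three levels.
\begin{itemize}
\item \emph{The probabilistic solution} (Theorems \ref{T1} and \ref{T3}).
Boundedness is removed, and the cubic variation hypothesis is replaced by a
necessary and sufficient condition. For fractional Brownian motion and data which
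are not constant in space, $u^*$ is a weak solution if and only if $H>1/6$.
\item \emph{Existence} (Theorem \ref{T2}). Bounded weak solutions exist whenever
$\eta$ has infinite variation on every interval, however irregular it is. This
covers all $H\in\,]0,1[$. In fact they approximate every continuous field with
initial value $u^0$. Existence can fail for a general continuous $\eta$
(Example \ref{counter}).
\item \emph{Uniqueness} (Theorem \ref{T3}). For $H>1/6$, there is exactly one
bounded weak solution with $\beta$-H\"older flux if $\beta>1-H$, and there are
infinitely many if $\beta\le1-H$.
\end{itemize}

The diffusion associated with \eqref{spde} can be constructed for any continuous
$\eta$; see \cite{IM,FRW}, and \cite{HLM} for its stochastic differential equation
in a Brownian environment. After \cite{RT}, the parabolic equation was mostly
studied by rough path and paracontrolled methods. Delarue and Diel \cite{DD} and
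Cannizzaro and Chouk \cite{CC} treat enhanced drifts of regularity above $-2/3$,
which corresponds to $H>1/3$, and they allow time dependence. See also
\cite{GGT} for the Brownian environment. In these works uniqueness holds within
a class of controlled functions. Our results show that some such restriction is
unavoidable for Definition \ref{weak}, even when $H>1/2$.

The value $1/6$ was found by Gradinaru, Nourdin, Russo and Vallois \cite{GNRV}
and by Cheridito and Nualart \cite{CN}, as the threshold of the
It\^o--Stratonovich formula for integrands $g(\eta)$; see \cite{NRS} for the
critical case. The trapezoidal expansion of Section \ref{s4} follows
\cite{ER,GNRV}. What we add on this point is the treatment of an arbitrary
anticipating H\"older weight, both for convergence and for divergence.

Our existence proof is a form of convex integration \cite{DLS}: an error is
cancelled by the interaction of two high frequencies, as in \cite{Ch}. For the
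linear transport equation, Modena and Sz\'ekelyhidi \cite{MS} construct the drift
together with the solution. For singular nonlinear SPDEs, see \cite{HZZ} and the
survey \cite{DY}. Here the equation is linear and the drift is prescribed, so the
oscillations have to be extracted from $\eta$ itself. They must also be
controlled for all values of $\e$ at once. We know of no earlier result of this
kind for \eqref{spde}.

Section \ref{s2} fixes notation. Section \ref{s3} constructs $u^*$ in an
arbitrary environment. Section \ref{s4} computes the defect in the chain rule, and
Section \ref{s5} estimates it for fractional Brownian motion. Section \ref{s6}
contains the convex integration. The main theorems are stated and proved in
Section \ref{s7}.

\section{Preliminaries}\label{s2}

$\D(I)$ is the space of smooth functions with compact support in the open
interval $I$, and $\D=\D(\R)$. For $0<\beta<1$, $C^\beta$ is the space of locally
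$\beta$-H\"older functions. For $0\le\beta<1$ we put
\[
[w]_\beta=\sup_{x\ne y}\frac{|w(x)-w(y)|}{|x-y|^\beta},\qquad
\|w\|_\beta=\|w\|_\infty+[w]_\beta .
\]
A \emph{random test function} is a continuous process vanishing outside a
deterministic compact interval. A random field is \emph{bounded} if its paths are
a.s.\ bounded. Throughout, $\e\le1$.

\begin{defi}
$\mathcal F^\beta$ is the class of admissible random fields $u$ such that
$Z_u(t,\cdot)\in C^\beta$ a.s.\ for each $t$. A set of random fields is
\emph{dense} if, for every continuous random field $\bar u$ with
$\bar u(0,\cdot)=u^0$ and all $R,\varrho>0$, it contains a field $u$ with
$|u-\bar u|\le\varrho$ on $[0,T]\times[-R,R]$ a.s.
\end{defi}

Let $Y\in C^\gamma$ and $X\in C^{\gamma'}$ with $\gamma+\gamma'>1$. The Young
integral $\int Y\,dX$ is continuous in $(Y,X)$, obeys the product rule, and
satisfies $\int_x^y(Y-Y(x))\,dX=O(|y-x|^{\gamma+\gamma'})$ locally uniformly. If
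$Y$ has compact support, $\int Y\,dX$ is the limit of $\int YD_\e X\,dx$. See
\cite{Y} and Sections 2 and 3 of \cite{RT}.

Let $(Y,\xi,\xi')$ be a centered Gaussian vector, where $\xi,\xi'$ have variance
$s^2$ and covariance $c$, and let $h_k$ be the monic Hermite polynomials. For
smooth functions whose derivatives have at most exponential growth, we have
\begin{align}
\E[e^YF(\xi,\xi')]&=\E[e^Y]\;\E\,F(\xi+\E[\xi Y],\,\xi'+\E[\xi'Y]),\label{G1}\\
|\mathrm{Cov}(F_1(\xi),F_2(\xi'))|&\le|c|\,\|F_1'(\xi)\|_{L^2}\|F_2'(\xi')\|_{L^2},
\label{G2}\\
\E[F_1(\xi)h_k(\xi'/s)]&=(c/s)^k\,\E\,F_1^{(k)}(\xi).\label{G3}
\end{align}
These are the Cameron--Martin formula and two consequences of Gaussian
integration by parts. We also recall that all $L^p$ norms, $1\le p<\infty$, are
equivalent on a fixed Wiener chaos, and that the exponentials of finite linear
combinations of a Gaussian family are total in the corresponding $L^p$ spaces
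\cite{J}.

\section{The PDE operator $L$ and the probabilistic solution}\label{s3}

In this section $b\in C(\R)$ and the data are frozen. We set
\[
L\varphi=\tfrac12e^{-2b}(e^{2b}\varphi')',\qquad \mu(dx)=e^{2b(x)}dx .
\]
Let $P^n_t$ be the sub-Markovian semigroup on $L^2(]-n,n[,\mu)$ of the form
$\frac12\int|\varphi'|^2d\mu$ with domain $H^1_0(]-n,n[)$. For $\varphi\ge0$,
$P^n_t\varphi$ increases with $n$ to $P_t\varphi$, where $P_t$ is the semigroup of
the diffusion with generator $L$, killed at its explosion time \cite{IM}. We
define
\[
u^b(t,\cdot)=P_tu^0+\int_0^tP_{t-s}f(s,\cdot)\,ds,\qquad u^*=u^\eta .
\]
The diffusion is a Brownian motion up to an explicit change of scale and time, so
$u^b$ is measurable in $(b,u^0,f)$. The function
\[
\Phi(x)=2\int_0^xe^{-2b(y)}\int_0^ye^{2b(z)}\,dz\,dy
\]
is nonnegative and satisfies $L\Phi=1$. Feller's nonexplosion condition reads
\begin{equation}\label{feller}
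\Phi(x)\to\infty\quad\text{as }|x|\to\infty .
\end{equation}

\begin{prop}\label{frozen}
The field $u=u^b$ is bounded and admissible, and it satisfies
\begin{equation}\label{flux}
\partial_x(e^{2b}A_u)=2e^{2b}G_u\qquad\text{on }[0,T]\times\R .
\end{equation}
Under \eqref{feller}, it is the only field with these properties.
\end{prop}

\begin{proof}
Let $\varphi$ be continuous with $|\varphi|\le1$, let $R\ge1$ and $n>R+1$, and put
$v(t)=P^n_t\varphi$. Then $|v|\le1$, $v$ is smooth in $t>0$ with values in
$H^1_0$, and both $v$ and $\partial_tv$ solve $\partial_tw=Lw$. Fix $t\in\,]0,T]$
and set $Q_j=[(1-2^{-j})t,t]\times[-R-2^{-j},R+2^{-j}]$ for $j\le4$. Let $\chi$ be
a cutoff between $Q_{j+1}$ and $Q_j$ with
$|\partial_t\chi|+|\partial_x\chi|^2\le C/t$. Testing the equation against
$\chi^2w$ and $\chi^2\partial_tw$ gives
\[
\|w(t)\|^2_{L^2(-R,R)}+\|\partial_xw\|^2_{L^2(Q_{j+1})}\le\frac Ct\|w\|^2_{L^2(Q_j)},
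\qquad
\|\partial_tw\|^2_{L^2(Q_{j+1})}\le\frac Ct\|\partial_xw\|^2_{L^2(Q_j)},
\]
with $C$ independent of $n$. We apply the two inequalities to $v$, and then the
first one to $\partial_tv$. This yields $\|\partial_tv(t)\|_{L^2(-R,R)}\le C/t$.

Every interval of length $r\le1$ contains a point where
$|w'|\le2\|w\|_\infty/r$. Integrating $(e^{2b}w')'=2e^{2b}Lw$ from that point, we
get, on $[-R,R]$,
\begin{equation}\label{interp}
\|w'\|_\infty\le C\big(r^{-1}\|w\|_\infty+r^{1/2}\|Lw\|_{L^2}\big).
\end{equation}
The choice $r=(t/T)^{2/3}$ gives $|\partial_xv(t,x)|\le Ct^{-2/3}$ for $|x|\le R$.
The functions $v$ are therefore equicontinuous in $n$ on compact subsets of
$]0,T]\times\R$. So are the $\partial_xv$: apply \eqref{interp} to $v(t)-v(t')$
with $r$ small, and note that $e^{2b}\partial_xv(t)$ is locally bounded in $H^1$.
Hence $P_t\varphi$ is of class $C^{0,1}$ for $t>0$, obeys the same gradient bound,
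and satisfies
\begin{equation}\label{sg}
\int\psi\,(P_t\varphi-\varphi)\,d\mu
=-\frac12\int_0^t\!\!\int\psi'\,\partial_xP_s\varphi\,d\mu\,ds,\qquad\psi\in\D .
\end{equation}

If $\varphi\in\D(]-n,n[)$, then $P^n_t\varphi\to\varphi$ in $H^1_0$ as $t\to0$,
hence uniformly. By density, the uniform convergence also holds for continuous
$\varphi$ with compact support in $]-n,n[$. For $0\le\varphi\le1$ and a cutoff
$0\le\chi\le1$ we have
$P^n_t(\chi\varphi)\le P_t\varphi\le1-P^n_t(\chi(1-\varphi))$. Thus
$P_t\varphi\to\varphi$ locally uniformly. Since $t^{-2/3}$ is integrable, $u^b$
is admissible, and \eqref{flux} follows from \eqref{sg} and Fubini's theorem.

Let $u$ be another such field and put $U=\int_0^t(u-u^b)\,ds$. Then $U$ is
bounded, $U(0,\cdot)=0$ and $\partial_tU=LU$. Let $\kappa>0$. If
$U-\kappa(\Phi+2t)$ took a positive value, then by \eqref{feller} it would attain
its maximum at a point with $t>0$. There its time derivative is nonnegative and
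its image under $L$ is nonpositive. But
$(\partial_t-L)(U-\kappa(\Phi+2t))=-\kappa$, a contradiction. Letting
$\kappa\to0$ we get $U\le0$, and $U=0$ by symmetry.
\end{proof}

\begin{rem}\label{remL}
(a) Condition \eqref{feller} holds if $b$ is bounded. In that case $u^b$ is, after
time reversal, the $C^0_b$-generalized solution of \cite{RT}, for which
\eqref{flux} is derived in the proof of their Lemma 9.2.

(b) Condition \eqref{feller} holds a.s.\ if $\eta$ has stationary increments.
Indeed $\Phi(+\infty)\ge\sum_{n\ge0}\exp(-2\,\mathrm{osc}_{[n,n+1]}\eta)$. The
terms are positive and identically distributed, so by Fatou's lemma they tend to
zero with probability zero. The same argument applies at $-\infty$.

(c) Let $\phi\in C^1$ have compact support and satisfy $\int e^{-2b}\phi\,dx=0$.
Put $g(x)=\int_{-\infty}^xe^{-2b}\phi\,dy$, $u^0=0$ and $f=g-tLg$. Since $g$ has
compact support, $P_tg-g=\int_0^tP_sLg\,ds$. Hence $u^b=tg$ and
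$e^{2b}A_{u^b}=\frac{t^2}2\phi$. The integral condition can always be met by
modifying $\phi$ outside a given compact set.
\end{rem}

\begin{lemma}\label{BV}
Let $u$ be a weak solution and $I$ an open interval. Almost surely on the event
that $\eta$ has finite variation on $I$, identity \eqref{flux} holds on
$[0,T]\times I$ with $b=\eta$.
\end{lemma}

\begin{proof}
On that event, the right-hand side of \eqref{wf} is a Stieltjes integral for
$\alpha\in\D(I)$. Using countably many $(t,\alpha)$ and continuity, we obtain
$dA_u=2G_u\,dx-2A_u\,d\eta$ on $I$ for all $t$. The product rule concludes the
proof.
\end{proof}

\section{The defect in the chain rule}\label{s4}

For a function $\phi$ we write $\bar\phi(x)=\frac12(\phi(x)+\phi(x+\e))$ and
$\Delta\phi(x)=\phi(x+\e)-\phi(x)$. We set
\[
m_x=\bar\eta(x),\qquad\xi_x=\Delta\eta(x),\qquad\hat\eta=-\tfrac12e^{-2\eta},
\qquad\Psi(z)=z\cosh z-\sinh z=\tfrac13z^3+O(z^5),
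\]
and
\[
K_\e(\phi)=\frac1\e\int_\R\bar\phi(x)\,e^{-2m_x}\Psi(\xi_x)\,dx .
\]

\begin{lemma}\label{chain}
For every continuous $\phi$ with compact support,
\begin{equation}\label{ch}
\int\phi\,e^{-2\eta}D_\e\eta\,dx=\int\phi\,D_\e\hat\eta\,dx+K_\e(\phi)
-\frac1{2\e}\int\Delta\phi(x)\,e^{-2m_x}\xi_x\sinh\xi_x\,dx .
\end{equation}
The last term tends to zero if $\phi\in C^1$. It also tends to zero if
$\phi\in C^\beta$ and $\eta\in C^\gamma$ with $\beta+2\gamma>1$.
\end{lemma}

\begin{proof}
A translation gives $\int YD_\e X\,dx=\e^{-1}\int\bar Y\,\Delta X\,dx$. Moreover,
\begin{equation}\label{alg}
\Delta\hat\eta=e^{-2m}\sinh\xi,\qquad
\overline{\phi e^{-2\eta}}=e^{-2m}\big(\bar\phi\cosh\xi-\tfrac12\Delta\phi\sinh\xi\big).
\end{equation}
This proves \eqref{ch}. The last term is at most
$C\e^{-1}\|\Delta\phi\|_\infty\sup\xi_x^2$, the supremum being over a compact set.
\end{proof}

\medskip\noindent\textbf{Assumption (C).}
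\emph{$K_\e(\phi)\to0$ in probability for every random test function $\phi$ of
class $C^1$.}

\begin{exemple}\label{cubic}
Suppose that $\eta$ has strong zero cubic variation \cite{ER}: on every compact
interval $J$, as $\e\to0$, $\e^{-1}\int_J\xi_x^3\,dx\to0$ in probability and
$\e^{-1}\int_J|\xi_x|^3dx$ stays bounded in probability. Then (C) holds. Indeed,
the second property allows us to replace $\Psi(\xi)$ by $\xi^3/3$, and
$\bar\phi e^{-2m}$ by a step function uniformly close to $\phi e^{-2\eta}$. The
first property then applies on each step.
\end{exemple}

\section{The case of fractional Brownian motion}\label{s5}

Here $\eta$ is a two-sided fractional Brownian motion with index $H$. Its paths
belong to $C^\gamma$ for all $\gamma<H$. Put $s=\e^H$. Then
\[
\E[\xi_x\xi_y]=s^2\rho\Big(\frac{x-y}\e\Big),\qquad
\rho(r)=\tfrac12\big(|r+1|^{2H}+|r-1|^{2H}-2|r|^{2H}\big).
\]
In the two lemmas below $H\le1/3$, and $x,y,z$ range over a fixed compact interval
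$J$. We collect three facts.

First, $\rho$ is integrable and $|\rho|\le1$. Its Fourier transform is a positive
multiple of $|e^{i\theta}-1|^2|\theta|^{-1-2H}$, so
$\kappa:=\int\rho^3\,dr>0$.

Second, $\E[\xi_y\eta(z)]$ and $\E[\xi_ym_y]$ are the $\e$-increments in $y$ of
$\frac12(|y|^{2H}-|y-z|^{2H})$ and $\frac12|y|^{2H}$. These functions are
$2H$-H\"older and locally of bounded variation. Hence, if $q$ denotes either
covariance,
\begin{equation}\label{shift}
|q|\le Cs^2,\qquad\int_J|q|\,dy\le C\e,
\end{equation}
uniformly in $z$.

Third, let $\gamma_k(p)=\E\,\Psi^{(k)}(\xi_x+p)$. Since $\Psi$ is odd and
$\Psi'(z)=z\sinh z$, we have, for $|p|\le Cs^2$,
\begin{equation}\label{gam}
\|\Psi'(\xi_x+p)\|_{L^2}=O(s^2),\quad\gamma_0(p)=O(s^2|p|),\quad
\gamma_2(p)=O(s^2),\quad\gamma_3(p)=2+O(s^2).
\end{equation}

\begin{lemma}\label{upper}
Let $H\le1/3$, $\beta>1/2$ and $R>0$. There are random variables $M_\e$, bounded
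in $L^2(\Omega)$, such that
$|K_\e(\phi)|\le\e^{3H-1/2}M_\e\|\phi\|_\beta$ for all $\phi$ supported in
$[-R,R]$.
\end{lemma}

\begin{proof}
Take $J=[-R-2,R+2]$ and $k_\e(x)=\e^{-1}e^{-2m_x}\Psi(\xi_x)$. We apply
\eqref{G1} with $Y=-2m_x-2m_y$, so that the shifts are $p=\E[\xi_xY]$ and
$q=\E[\xi_yY]$. By \eqref{G2}, \eqref{shift} and \eqref{gam},
\[
|\E[k_\e(x)k_\e(y)]|\le C\e^{-2}\big(s^4|p||q|+s^4|\E[\xi_x\xi_y]|\big)
\le C\e^{-2}s^6\Big(|q|+\Big|\rho\Big(\frac{x-y}\e\Big)\Big|\Big).
\]
The integral in $y$ of the right-hand side is at most $C\e^{6H-1}$. The kernel on
the left is symmetric, so Schur's test gives
$\E\langle k_\e,\psi\rangle^2\le C\e^{6H-1}\|\psi\|^2_{L^2(J)}$ for deterministic
$\psi$.

Let $(e_j)_{j\ge1}$ be the trigonometric basis of $L^2(J)$ and let
$1/2<\sigma<\beta$. The embedding of H\"older into Sobolev spaces gives
$\sum j^{2\sigma}\langle\bar\phi,e_j\rangle^2\le C\|\phi\|^2_\beta$. By the
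Cauchy--Schwarz inequality we can take
$M_\e^2=C\e^{1-6H}\sum j^{-2\sigma}\langle k_\e,e_j\rangle^2$.
\end{proof}

\begin{cor}\label{change}
Let $H>1/6$ and let $\phi$ be a random test function of class $C^{1-H}$. Then
$K_\e(\phi)\to0$ and
$\int\phi e^{-2\eta}D_\e\eta\,dx-\int\phi D_\e\hat\eta\,dx\to0$ in probability. In
particular, \textup{(C)} holds.
\end{cor}

\begin{proof}
If $H\le1/3$, Lemma \ref{upper} applies with $\beta=1-H$. If $H>1/3$, then
$K_\e(\phi)=O(\e^{3\gamma-1})$ a.s.\ for $1/3<\gamma<H$. The second assertion
follows from Lemma \ref{chain}.
\end{proof}

The next lemma shows that no weight, even an anticipating one, can improve the
rate in Lemma \ref{upper}.

\begin{lemma}\label{lower}
Let $H\le1/3$ and let $\phi$ be a random test function of class $C^\beta$,
$\beta>1/2$. If $S_\e(\phi)=\e^{1/2-3H}K_\e(\phi)$ converges in probability, then
$\phi=0$ a.s.
\end{lemma}

\begin{proof}
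Multiplying $\phi$ by $1_{\{\|\phi\|_\beta\le n\}}$, we may suppose that
$\|\phi\|_\beta\le n$. By Lemma \ref{upper}, $S_\e(\phi)$ is then bounded in
$L^2$, so it converges in $L^{3/2}$. Fix $\psi\in\D$ and set
\[
N_\e=\e^{-1/2}\int\psi(y)\,h_3(\xi_y/s)\,dy .
\]
We have $\E N_\e^2=6\e^{-1}\iint\psi(x)\psi(y)\rho^3((x-y)/\e)\,dx\,dy\le C$. As
$N_\e$ lies in the third chaos, it is bounded in every $L^p$, $p<\infty$. We claim
that, for every bounded random variable $F$,
\begin{equation}\label{claim}
\E[FN_\e]\to0,\qquad
\E[FS_\e(\phi)N_\e]\to2\kappa\,\E\Big[F\int\phi\psi e^{-2\eta}dx\Big].
\end{equation}
The first limit says that $N_\e\to0$ weakly in $L^3$. Since $S_\e(\phi)$ converges
strongly in $L^{3/2}$, the second limit must be zero. As $F$ and $\psi$ are
arbitrary, this gives $\phi=0$.

We now prove \eqref{claim}. Let $1/2<\beta'<\beta$. By compactness, $\phi$ is a
limit for $\|\cdot\|_{\beta'}$, uniformly on $\Omega$, of random test functions
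taking finitely many values. By Lemma \ref{upper} with exponent $\beta'$, and by
linearity, we may therefore suppose that $\phi$ is deterministic. Then $N_\e$ and
$S_\e(\phi)N_\e$ are functions of $\eta$, bounded in $L^{3/2}$. So it is enough to
check \eqref{claim} for $F=e^Y$, where $Y$ is a finite linear combination of values
of $\eta$.

With $q=\E[\xi_yY]$, formula \eqref{G1} gives
$\E[e^Yh_3(\xi_y/s)]=\E[e^Y](q/s)^3$. By \eqref{shift},
$\E[e^YN_\e]=O(s\,\e^{1/2})$, which is the first limit.

Next let $p=\E[\xi_x(Y-2m_x)]$ and $q=\E[\xi_y(Y-2m_x)]$, and write $\rho$ for
$\rho((x-y)/\e)$. We use \eqref{G1}, the identity
$h_3(z+a)=\sum_k\binom3ka^{3-k}h_k(z)$ and \eqref{G3}:
\[
\E\big[e^{Y-2m_x}\Psi(\xi_x)h_3(\xi_y/s)\big]
=\E[e^{Y-2m_x}]\sum_{k=0}^3\binom3k\Big(\frac qs\Big)^{3-k}(s\rho)^k\gamma_k(p).
\]
By \eqref{shift} and \eqref{gam}, the term $k=3$ is $2s^3\rho^3+O(s^5|\rho|)$, the
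terms $k=1,2$ are $O(s^5|\rho|)$, and the term $k=0$ is $O(s^5|q|)$. We multiply
by $\e^{-1}s^{-3}\bar\phi(x)\psi(y)$ and integrate. The errors contribute
$O(s^2)$, and the main term tends to
$2\kappa\int\phi\psi\,\E[e^{Y-2\eta(x)}]\,dx$.
\end{proof}

\section{About solutions obtained by convex integration}\label{s6}

Let $\zeta\in C(\R)$. For $w$ with compact support we put
\[
B_\e(w)=\int w\,D_\e\zeta\,dx\quad(\e>0),\qquad
B_0(w)=-\int w'\zeta\,dx\quad(w\in C^1).
\]
If $w\in C^1$, then $\e\mapsto B_\e(w)$ is continuous on $[0,1]$, because
\begin{equation}\label{avg}
B_\e(w)=\frac1{2\e}\int_{-\e}^\e B_0(w(\cdot-h))\,dh .
\end{equation}

\begin{defi}
Let $0\le\beta<1$. We say that $\zeta$ is \emph{$\beta$-rough} if
$\sup\{B_0(w):w\in\D(I),\ \|w\|_\beta\le1\}=\infty$ for every nonempty open
interval $I$.
\end{defi}

Thus $0$-rough means of infinite variation on every interval.

\begin{exemple}\label{rough}
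If $\eta$ is a fractional Brownian motion, then $\zeta=\eta$ and $\zeta=\hat\eta$
are a.s.\ $\beta$-rough for $\beta=1-H$. To see this, let $J$ be an open interval
with closure in $I$. By scaling and the ergodic theorem,
$\e^\beta\int_J|D_\e\eta|\,dx$ converges in probability to a positive constant. It
does so a.s.\ along a sequence with $\e_{k+1}\le\e_k/2$. Locally, the increments
of $\hat\eta$ and $\eta$ are comparable. So in both cases there are a.s.\ $c>0$
and $\psi_k\in\D(J)$ with $|\psi_k|\le1$ and $\e_k^\beta B_{\e_k}(\psi_k)\ge c$
for large $k$.

Let $w_k(x)$ be the mean of $\psi_k$ over $[x-\e_k,x+\e_k]$. Then $|w_k|\le1$,
$|w_k'|\le1/\e_k$ and $B_0(w_k)=B_{\e_k}(\psi_k)$. For $k_0$ large, the sum
$w=\sum_{k_0<k\le n}\e_k^\beta w_k$ belongs to $\D(I)$, and
\[
|w(x)-w(y)|\le\sum_k\e_k^\beta\min(2,|x-y|/\e_k)\le C|x-y|^\beta .
\]
Hence $\|w\|_\beta\le C$, whereas $B_0(w)\ge c(n-k_0)$. It suffices to consider
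intervals with rational endpoints.
\end{exemple}

We first produce a small $w$ such that $w\dot\zeta$ is close to a Dirac mass and
no regularization of $\zeta$ amplifies this mass.

\begin{lemma}\label{block}
Let $\zeta$ be $\beta$-rough, $x_0\in\R$ and $0<\delta\le1$. There is
$w\in\D(]x_0-\delta,x_0+\delta[)$ with $\|w\|_\beta\le\delta$ and $B_0(w)=1$ such
that, for all $\e\in[0,1]$ and $\alpha\in\D$,
\[
|B_\e(w)|\le4,\qquad
|B_\e(\alpha w)-\alpha(x_0)B_\e(w)|\le12\,\delta\,\|\alpha'\|_\infty .
\]
\end{lemma}

\begin{proof}
Let $I_r=\,]x_0-r,x_0+r[$ and $M=1+\int_{I_2}|\zeta|\,dx$. For $w\in\D(I_1)$ and
$\e>0$,
\begin{equation}\label{crude}
|B_\e(w)|\le M\|w\|_\infty/\e .
\end{equation}
For $\Lambda>0$ put $\|w\|_*=\|w\|_\beta+\Lambda^{-1}\|w'\|_\infty$ and
\[
V(r)=\sup\{B_0(w):w\in\D(I_r),\ \|w\|_*\le1\}.
\]
The function $V$ is finite and nondecreasing. By roughness we can fix $\Lambda$ so
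that $V(\delta/2)\ge4M/\delta$.

We select a radius as in Borel's growth lemma. Let $r_0=\delta/2$ and
$r_{k+1}=r_k+M/V(r_k)$. If $V(r_{k+1})>2V(r_k)$ for all $k<l$, then
$r_l\le\delta/2+2M/V(r_0)\le\delta$. Since $V(\delta)<\infty$, this doubling
cannot continue forever. So there is $r\in[\delta/2,\delta]$ with
$V(r+M/V(r))\le2V(r)$. It follows that
\begin{equation}\label{unif}
|B_\e(w)|\le2V(r)\|w\|_*\qquad\text{for all }w\in\D(I_r),\ \e\in[0,1].
\end{equation}
Indeed, for $\e\le M/V(r)$ this follows from \eqref{avg}, and for larger $\e$ from
\eqref{crude}.

Choose $w\in\D(I_r)$ with $B_0(w)=1$ and $\|w\|_*\le2/V(r)\le\delta$. Then
\eqref{unif} gives $|B_\e(w)|\le4$. Since $w$ vanishes outside $I_\delta$, we have
$\|w\|_\infty\le\delta^\beta[w]_\beta$ and
$\|w\|_\infty\le\delta\|w'\|_\infty$. The product rule then gives
$\|(\alpha-\alpha(x_0))w\|_*\le3\delta\|\alpha'\|_\infty\|w\|_*$, and
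\eqref{unif} yields the last estimate.
\end{proof}

Blocks placed at different points may become effective at very different values
of $\e$. The next lemma synchronizes them, so that cancellations between masses of
opposite signs persist for every $\e$.

\begin{lemma}\label{sync}
Let $\zeta$ be $\beta$-rough, $x_1,\dots,x_l\in\R$ and $0<\delta\le1$. There are
$w_j\in\D(]x_j-\delta,x_j+\delta[)$ with $\|w_j\|_\beta\le\delta$, and one
function $\Theta:[0,1]\to[0,1]$ with $\Theta(0)=1$, such that
\[
|B_\e(\alpha w_j)-\Theta(\e)\alpha(x_j)|\le\delta(\|\alpha\|_\infty+\|\alpha'\|_\infty)
\qquad\text{for all }j,\ \e\in[0,1],\ \alpha\in\D .
\]
\end{lemma}

\begin{proof}
Let $\delta'=\delta/12$, $n\ge8/\delta$ and $\e_0=1$. We proceed by induction on
$i=1,\dots,n$. Lemma \ref{block}, applied at each $x_j$ with a parameter at most
$\delta'$, gives functions $w_{ij}$. By \eqref{crude}, if this parameter is small
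enough, then $|B_\e(w_{ij})|\le\delta'$ for all $j$ and $\e\ge\e_{i-1}$. We then
choose $\e_i\in\,]0,\e_{i-1}[$ so that $|B_\e(w_{ij})-1|\le\delta'$ for all $j$
and $\e\le\e_i$. Set
\[
w_j=\frac1n\sum_{i=1}^nw_{ij},\qquad\Theta(\e)=\frac1n\sum_{i=1}^n1_{\{\e\le\e_i\}} .
\]
A given $\e$ lies in at most one interval $]\e_i,\e_{i-1}[$. Hence
$|B_\e(w_j)-\Theta(\e)|\le\delta'+4/n\le\delta$. The last estimate of Lemma
\ref{block} concludes the proof.
\end{proof}

\begin{prop}\label{ci}
Let $b$ and $\zeta$ be continuous processes, $\zeta$ being a.s.\ $\beta$-rough.
Consider the bounded admissible random fields $u$ for which $Z=e^{2b}A_u$ a.s.\
satisfies, for all $t\in[0,T]$ and $\alpha\in\D$,
\[
\|\alpha Z(t,\cdot)\|_\beta<\infty,\qquad
\int\alpha G_u(t,\cdot)\,dx+\frac12\int\alpha'A_u(t,\cdot)\,dx
=\lim_{\e\to0+}B_\e(\alpha Z(t,\cdot)).
\]
These fields form a dense set.
\end{prop}

\begin{proof}
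We freeze the realization; measurability is checked at the end. Let $\mathcal W$
be the space of smooth functions with compact support in $]0,T]\times\R$. For
$W\in\mathcal W$ put
\[
\Gamma W(t,x)=\int_{-\infty}^xe^{-2b(y)}\partial_tW(t,y)\,dy .
\]
Adding $\Gamma W$ to a field preserves its initial value and adds $W$ to
$e^{2b}A$. We shall define $v_n=u^b+\Gamma(W_0+\dots+W_n)$ and
$Z_n=e^{2b}A_{v_n}$.

\emph{Initialization.} Let $\bar u,R,\varrho$ be given. The field $\bar u-u^b$
vanishes at $t=0$, so it is uniformly close on $[0,T]\times[-R,R]$ to some
$h\in\mathcal W$. We approximate $e^{2b}\partial_xh$ uniformly by elements of
$\mathcal W$ supported in a fixed compact set, and integrate in time. This gives
$W_0\in\mathcal W$ such that $|v_0-\bar u|<\varrho/2$ on $[0,T]\times[-R,R]$.

\emph{The error.} By \eqref{flux}, $Z_n$ and $\partial_xZ_n$ are continuous on
$[0,T]\times\R$ and vanish at $t=0$. Define
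\[
\langle E_n(t),\alpha\rangle=\int\alpha G_{v_n}(t,\cdot)\,dx
+\frac12\int\alpha'A_{v_n}(t,\cdot)\,dx-B_0(\alpha Z_n(t,\cdot)).
\]
Then $E_n=\partial_xF_n$ in the sense of distributions, where $F_n$ is continuous
and $F_n(0,\cdot)=0$. For a family $E(t)$ of distributions we put
\[
|E|_n=\sup\{|\langle E(t),\alpha\rangle|:t\in[0,T],\ \alpha\in\D(]-n,n[),\
\|\alpha\|_\infty+\|\alpha'\|_\infty\le1\}.
\]
We denote by $B_\e W$ the family $\alpha\mapsto B_\e(\alpha W(t,\cdot))$.

\emph{The inductive step.} For $n\ge1$ we claim that $W_n\in\mathcal W$ can be
chosen so that
\begin{gather}
\|\Gamma W_n\|_\infty+\sup_t\|\partial_tW_n(t,\cdot)\|_\beta<2^{-n-1}\varrho,\label{i1}\\
|E_n|_{n+1}<2^{-n},\qquad
\sup_{0\le\e\le1}|B_\e W_n|_n<|E_{n-1}|_n+2^{-n}.\label{i2}
\end{gather}
Approximate $F_{n-1}$ uniformly on $[0,T]\times[-n-1,n+1]$ by a finite sum
$\sum_jc_j(t)1_{\{x\ge x_j\}}$, with $c_j$ smooth and zero near $t=0$. We can
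arrange that the family $\alpha\mapsto\sum_jc_j(t)\alpha(x_j)$ is within
$2^{-n-1}$ of $E_{n-1}$ for $|\cdot|_{n+1}$. Put $W_n=\sum_jc_j(t)w_j(x)$, with
$w_j$ given by Lemma \ref{sync}. As $\delta\to0$, with the $c_j$ and $x_j$ fixed,
the left-hand side of \eqref{i1} is $O(\delta)$, and
\begin{gather*}
\sup_{0\le\e\le1}|B_\e W_n-\Theta(\e)E_{n-1}|_{n+1}\le2^{-n-1}+O(\delta),\\
|E_n-E_{n-1}+B_0W_n|_{n+1}=O(\delta).
\end{gather*}
Since $0\le\Theta\le1$ and $\Theta(0)=1$, both \eqref{i1} and \eqref{i2} hold for
small $\delta$.

\emph{The limit.} By \eqref{i1}, $u=\lim v_n$ is bounded, admissible and within
$\varrho$ of $\bar u$ on $[0,T]\times[-R,R]$. Moreover $Z=Z_0+\sum_{n\ge1}W_n$,
the series converging for $\|\cdot\|_\beta$. Fix $t$ and $\alpha$. For $\e>0$,
\[
B_\e(\alpha Z)=B_\e(\alpha Z_0)+\sum_{n\ge1}B_\e(\alpha W_n).
\]
By \eqref{i2}, $\sup_\e|B_\e W_n|_n\le3\cdot2^{-n}$ for $n\ge2$. So the series
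converges uniformly in $\e\in[0,1]$, and each term is continuous at $\e=0$.
Therefore
\[
\lim_{\e\to0+}B_\e(\alpha Z)=\lim_nB_0(\alpha Z_n)
=\int\alpha G_u\,dx+\frac12\int\alpha'A_u\,dx,
\]
where the last equality uses $\langle E_n(t),\alpha\rangle\to0$.

\emph{Measurability.} Fix a sequence which is dense in $\mathcal W$ for $C^2$
convergence with supports in a fixed compact set. Every condition imposed on
$W_n$, $n\ge0$, is a strict inequality between quantities which are continuous in
$W_n$ and measurable on $\Omega$. We take for $W_n$ the first term of the sequence
that satisfies them. Then $u$ is a random field.
\end{proof}

\section{Existence and uniqueness of weak solutions of the SPDE}\label{s7}

We begin with the probabilistic solution. By Example \ref{cubic} and Remark
\ref{remL}(a), the next statement contains Theorem 9.3 of \cite{RT}.

\begin{theo}\label{T1}
Let $\eta$ be any continuous process. The field $u^*$ is a weak solution to
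\eqref{spde} for all data if and only if Assumption \textup{(C)} holds.
\end{theo}

\begin{proof}
Let $u=u^*$ and $\phi=\alpha Z_u(t,\cdot)$. By \eqref{flux}, $\phi\in C^1$ and
\[
\int\phi D_\e\hat\eta\,dx\to\frac12\int\phi'e^{-2\eta}dx
=\int\alpha G_u\,dx+\frac12\int\alpha'A_u\,dx .
\]
By Lemma \ref{chain}, identity \eqref{wf} is thus equivalent to $K_\e(\phi)\to0$
in probability. Conversely, by Remark \ref{remL}(c), every random test function of
class $C^1$ has the form $\alpha Z_{u^*}(T,\cdot)$ for suitable data and $\alpha$.
\end{proof}

The existence of weak solutions does not require (C).

\begin{theo}\label{T2}
Let $\eta$ be a continuous process and let the data be arbitrary. The bounded weak
solutions to \eqref{spde} form a dense set if and only if $\eta$ a.s.\ has
infinite variation on every interval. In that case there are, in particular,
infinitely many of them.
\end{theo}

\begin{proof}
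The condition is sufficient by Proposition \ref{ci} with $b=0$, $\zeta=\eta$ and
$\beta=0$.

Suppose that it fails. Then there is a bounded open interval $I\ni x_0$ on which
$\eta$ has finite variation with positive probability. On that event, by Lemma
\ref{BV}, every weak solution has the following property: for each $t$, the
function
\[
x\mapsto\int_0^tu(s,x)\,ds-2\int_{x_0}^xe^{-2\eta(y)}\int_{x_0}^ye^{2\eta(z)}G_u(t,z)\,dz\,dy
\]
is, on $I$, a linear combination of $1$ and $\int_{x_0}^xe^{-2\eta}dy$. This
property is preserved under uniform limits, and it forces $\int_0^tu\,ds$ to be
$C^1$ on $I$ for all $t$. Hence $\bar u=u^0(x)+t|x-x_0|$ cannot be approximated.
\end{proof}

One might hope for existence with no hypothesis at all on $\eta$. This is false.

\begin{exemple}\label{counter}
There are a deterministic continuous $\eta$, with compact support and smooth away
from $0$, and data for which \eqref{spde} has no bounded weak solution.

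Let $S(y)=\sin y+\sin2y$. With $z=y+\frac12$ we have
$S(y+1)-S(y)=a_1\cos z+a_2\cos2z$, where $a_1=2\sin\frac12$ and $a_2=2\sin1$. The
cube of this function has mean $\frac34a_1^2a_2>0$. Take a nonzero
$\chi\in\D(]1,2[)$ with $0\le\chi\le1$, and set
\[
\eta(x)=\sum_{n\ge n_0}\frac1n\,\chi(x/\ell_n)\,S(x/\e_n),\qquad
\ell_{n_0}=1,\quad\ell_{n+1}=\e_n\le\ell_n/4 .
\]
The terms have disjoint supports. Let $\alpha\in\D$ equal $1$ on $[-3,3]$. In
$K_{\e_n}(\alpha)$, the region $x\le2\e_n$ contributes at most an absolute
constant. The region $x>2\e_n$ involves only the terms of index at most $n$. As
$\e_n\to0$, with the earlier parameters fixed, periodic averaging shows that the
integral of $e^{-2m_x}\Psi(\xi_x)$ over this region tends to
\[
\ell_nn^{-3}\Big(\frac14a_1^2a_2\int\chi^3dx+O(1/n)\Big).
\]
This is positive if $n_0$ is large. We can therefore choose the $\e_n$
successively so that $K_{\e_n}(\alpha)\ge n$.

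By Remark \ref{remL}(c), there are data for which
$\alpha Z_{u^*}(T,\cdot)=\alpha$. By Lemma \ref{chain}, $u^*$ is then not a weak
solution. On the other hand, a bounded weak solution $u$ satisfies \eqref{flux}
for $x\ne0$ by Lemma \ref{BV}, hence everywhere since $Z_u$ is continuous.
Proposition \ref{frozen} would give $u=u^*$.
\end{exemple}

We finally come to fractional noise.

\begin{theo}\label{T3}
Let $\eta$ be a two-sided fractional Brownian motion with index $H\in\,]0,1[$, and
let $0<\beta<1$. Suppose that, with positive probability, $u^0$ or $f$ is not
constant in $x$.
\begin{itemize}
\item[\textup{(a)}] For every $H$, the bounded weak solutions such that
$A_u(t,\cdot)\in C^{1-H}$ for all $t$ form a dense set.
\item[\textup{(b)}] The probabilistic solution $u^*$ is a weak solution if and
only if $H>1/6$.
\item[\textup{(c)}] Let $H>1/6$. If $\beta>1-H$, then $u^*$ is the only bounded
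weak solution in $\mathcal F^\beta$. If $\beta\le1-H$, the bounded weak solutions
in $\mathcal F^\beta$ form a dense set.
\item[\textup{(d)}] If $H\le1/6$ and $\beta>1-H$, there is no weak solution in
$\mathcal F^\beta$.
\end{itemize}
\end{theo}

\begin{proof}
(a) Apply Proposition \ref{ci} with $b=0$, $\zeta=\eta$ and exponent $1-H$, using
Example \ref{rough}.

(d) Let $u\in\mathcal F^\beta$ be a weak solution and put
$\phi=\alpha Z_u(t,\cdot)$. In \eqref{ch}, the left-hand side converges in
probability, the first term on the right converges to a Young integral, and the
last term tends to zero. So $K_\e(\phi)$ converges in probability. Since
$H\le1/6$, so does $\e^{1/2-3H}K_\e(\phi)$. Lemma \ref{lower} gives $\phi=0$.
Hence $A_u=0$, which means that $u$ is constant in $x$. Then \eqref{wf} gives
$G_u=0$, so the data are a.s.\ constant in $x$. This was excluded.

(b) For $H>1/6$, use Corollary \ref{change} and Theorem \ref{T1}. For $H\le1/6$,
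use (d): by \eqref{flux}, $u^*$ belongs to every $\mathcal F^\beta$.

(c) Let $\beta>1-H$ and let $u\in\mathcal F^\beta$ be a bounded weak solution. Fix
$t$ and write $Z=Z_u(t,\cdot)$. By Corollary \ref{change}, the right-hand side of
\eqref{wf} is the Young integral $\int\alpha Z\,d\hat\eta$. Since
$A_u=-2\hat\eta Z$, the product rule gives
\[
\frac12\int\alpha'A_u\,dx=\int\alpha Z\,d\hat\eta+\int\alpha\hat\eta\,dZ .
\]
Thus \eqref{wf} becomes
\[
\int\alpha\,e^{-2\eta}\,dZ=2\int\alpha\,G_u\,dx .
\]
By continuity of the Young integral, this holds a.s.\ simultaneously for all
compactly supported $\alpha\in C^\gamma$, where $1-\beta<\gamma<H$. Taking
$\alpha=\psi e^{2\eta}$ with $\psi\in\D$, we obtain \eqref{flux} for rational $t$,
and then for all $t$ by continuity. Proposition \ref{frozen} and Remark
\ref{remL}(b) give $u=u^*$.

For $\beta\le1-H$, apply Proposition \ref{ci} with $b=\eta$, $\zeta=\hat\eta$ and
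exponent $1-H$, again using Example \ref{rough}. We get a dense set of bounded
fields $u\in\mathcal F^{1-H}\subset\mathcal F^\beta$ for which the left-hand side
of \eqref{wf} equals $\lim\int\alpha Z_uD_\e\hat\eta\,dx$. By Corollary
\ref{change}, this limit is $\int\alpha A_u\,d^\circ\eta$.
\end{proof}

\begin{rem}
The exponent in (a) is optimal for every $H$. Let $u$ be a bounded weak solution
with $A=A_u(t,\cdot)\in C^\beta$ for all $t$, where $\beta>1-H$. If $H>1/2$, then
$u\in\mathcal F^{\beta'}$ for some $\beta'>1-H$, so $u=u^*$. If $H\le1/2$, then
\eqref{wf} is a Young equation, and it gives
\[
A(y)-A(x)=-2A(x)(\eta(y)-\eta(x))+O(|y-x|).
\]
So $\eta$ would be $\beta$-H\"older, with $\beta>H$, near any point where
$A\ne0$. Hence $A=0$, and there is no such solution for the data of Theorem
\ref{T3}.
\end{rem}

\begin{rem}
The threshold $1/6$ comes from the choice of the integral, as it does in
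\cite{GNRV}. Suppose that $\int Y\,d^\circ\eta$ is replaced by
$\lim\e^{-1}\int\bar Y(x)\tanh\xi_x\,dx$, an exponential fitting in the spirit of
the Scharfetter--Gummel scheme. By \eqref{alg}, identity \eqref{ch} then holds
without the term $K_\e$, and with $\sinh\xi\tanh\xi$ in place of $\xi\sinh\xi$.
The proofs above show that $u^*$ solves the modified equation for every continuous
$\eta$, and that both assertions of Theorem \ref{T3}(c) hold for it for every
$H\in\,]0,1[$.
\end{rem}

\begin{rem}
For $H\le1/6$, Theorem \ref{T3} gives weak solutions in $\mathcal F^\beta$ when
$\beta<H$ and excludes them when $\beta>1-H$. We do not determine the largest flux
regularity that can occur in this range of $H$.
\end{rem}

\end{document}
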